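\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}

\title{Uniform column sign-coherence is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a skew-symmetric integer matrix $B_1$ for which no algorithm decides whether an integer matrix with two rows is uniformly column sign-coherent with respect to $B_1$ (Theorem \ref{main}). These matrices do not even form a recursively enumerable set. Hence the classification asked for by Cao and Li cannot be carried out effectively, and it is undecidable whether two integer vectors lie in a common cone of the mutation fan of $B_1$ (Corollary \ref{cor}). The proof runs a counter machine in a Kac--Moody Weyl group realized by mutations, and controls all other mutation sequences by stable representations of quivers with potential (Theorem \ref{regular}).
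\end{abstract}

\maketitle

\section{Introduction}

The sign-coherence theorem \cite{GHKK} says that an identity matrix placed below an exchange matrix $B_1$ has sign-coherent columns after every sequence of mutations. Cao and Li \cite{CL} call any matrix $B_2$ with this property uniformly column sign-coherent with respect to $B_1$ (Definition \ref{defusc}). They proved that the property is preserved by left multiplication with nonnegative matrices, and used this to glue maximal green sequences.

The property has two other interpretations. It holds exactly when no sequence of mutations changes the arrows between the frozen vertices \cite[Proposition 3.6]{CL}. It also holds exactly when the rows of $B_2$ lie in a common cone of the mutation fan, which Reading introduced to construct universal coefficients \cite[Section 5]{R}.

Problem 3.5 of \cite{CL} asks for all matrices that are uniformly column sign-coherent with respect to a given $B_1$. The answer is known when the mutation fan is known, for instance in rank two and in finite type \cite{R}. For mutation-infinite quivers, Burcroff and Neville \cite{BN} showed that sign-coherence eventually sets in along almost all mutation sequences, but the problem concerns every sequence. On the algorithmic side, Soukup \cite{S} proved NP-hardness for questions about arrow multiplicities in mutation classes of ice quivers. See \cite{AHJL} for a recent account of decision problems on mutation.

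We show that the problem of Cao and Li has no effective solution, already for one fixed skew-symmetric $B_1$ and for matrices $B_2$ with two rows (Theorem \ref{main}). No algorithm can list the uniformly column sign-coherent matrices for this $B_1$. In particular, no finite collection of effective constructions, such as those of \cite{CL}, produces them all. We also obtain a Kac--Moody root system in which it is undecidable whether an integral weight vanishes on a real root (Corollary \ref{cor}).

The proof has two parts. One part programs a counter machine into the numbers game \cite{Moz} of a Weyl group. This group acts by mutations on a ``doubled'' quiver, following the idea of the case $m=2$ of Inoue, Ishibashi and Oya \cite{IIO}. The other part shows that no mutation sequence outside the Weyl group can destroy sign-coherence by accident. Here we combine Warkentin's forks \cite{W}, in a variant close to Ervin's pre-forks \cite{E}, with the reflection functors for quivers with potential \cite{DWZ,Mou}.

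Section 2 collects definitions and known results. Section 3 studies stable modules over forks. In Section 4 we give a condition under which a row never acquires a zero entry (Theorem \ref{regular}). In Section 5 we construct the machine and prove the main theorem.

\section{Preliminaries}

\subsection{Mutations of rows}
We identify a skew-symmetric integer matrix $B=(b_{ij})_{i,j\in V}$ with the quiver having $b_{ij}$ arrows $i\to j$ whenever $b_{ij}>0$. Subsets of $V$ are regarded as full subquivers. We write $\mathrm{In}(k)=\{j: j\to k\}$ and $\mathrm{Out}(k)=\{j:k\to j\}$. The mutation $\mu_k$ of $B$, possibly extended by further rows, is given by
\[
b'_{ij}=\begin{cases}-b_{ij},& i=k\text{ or }j=k,\\ b_{ij}+\operatorname{sgn}(b_{ik})\max(b_{ik}b_{kj},0),&\text{otherwise.}\end{cases}
\]

\begin{Definition}[\cite{CL}]\label{defusc}
An integer matrix $B_2$ is {\bf uniformly column sign-coherent with respect to $B_1$} if, after any sequence of mutations of $\binom{B_1}{B_2}$, including the empty one, no column of the lower block has both a positive and a negative entry.
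\end{Definition}

The lower rows mutate independently, so we study one at a time. A {\bf seed} is a pair $(B,\theta)$ with a row $\theta\in\mathbb Q^V$. We call $\theta_k$ the {\bf value} of $k$, and speak of positive and negative vertices. We say that $k$ {\bf passes} $j$ if $\theta_kb_{kj}>0$. Then $(B',\theta')=\mu_k(B,\theta)$ has
\[
\theta'_k=-\theta_k,\qquad \theta'_j=\theta_j+|b_{kj}|\theta_k\quad\text{if $k$ passes $j$},
\]
and the other values do not change. A vertex $k$ with $\theta_k\ne0$ is {\bf dominant} if $\theta'_j/\theta_k\ge1$ for every $j$ that it passes. Mutation commutes with taking the {\bf opposite seed} $(-B,-\theta)$.

The row $\theta$ is {\bf regular} if no sequence of mutations, including the empty one, produces the value zero. After a fixed sequence, each value is a continuous piecewise linear function of $\theta$ with rational coefficients. This gives the following lemma.

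\begin{Lemma}\label{segment}
Let $u,v$ be integer rows. If every rational row on the segment $[u,v]$ is regular, then $\binom uv$ is uniformly column sign-coherent with respect to $B$.
\end{Lemma}

\subsection{Stable modules}
Every quiver has a nondegenerate potential over $\mathbb C$ \cite[Corollary 7.4]{DWZ}. We choose one and mutate it along with the quiver. A {\bf module} is a finite-dimensional module over the completed Jacobian algebra, viewed as a representation of the quiver. The simple modules are the vertex simples $S_j$. For a module $M$ with dimension vector $m$, put $\theta(M)=\theta(m)=\sum_j\theta_jm_j$. Its {\bf support} is $\{j:m_j\neq0\}$.

We call $M$ {\bf semistable} if $\theta(M)=0$ and $\theta\le0$ on all submodules. It is {\bf stable} if moreover $M\neq0$ and $\theta<0$ on all nonzero proper submodules. It is {\bf rigid} if $\operatorname{Ext}^1(M,M)=0$. Duality identifies the stable modules of opposite seeds. A sink of the support gives a simple submodule, and a source gives a simple quotient. Therefore:
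\begin{itemize}
\item[(S)] In the support of a stable module, sinks have value $\le0$ and sources have value $\ge0$. The inequalities are strict unless the module is simple.
\end{itemize}

\begin{Theorem}[{\cite[Section 4]{Mou}}]\label{transport}
Let $\theta_k\ne0$ and $(B',\theta')=\mu_k(B,\theta)$. There is a functor, depending on $\theta$ only through the sign of $\theta_k$, which restricts to an exact equivalence from the semistable modules of $(B,\theta)$ to those of $(B',\theta')$. On their dimension vectors it acts by
\begin{equation}\label{dim}
m'_j=m_j\quad(j\ne k),\qquad m'_k=-m_k+\sum_{j\text{ passed by }k}|b_{kj}|\,m_j .
\end{equation}
\end{Theorem}

These are the reflection functors of \cite[Theorem 4.9]{Mou}. For $\theta_k>0$ the functor is an exact equivalence from the modules without submodule $S_k$ to the modules without quotient $S_k$. It does not change the spaces at the other vertices, and $\theta'(M')=\theta(M)$. A quotient $N'$ of $M'$ thus comes from a map $M\to N$ whose cokernel is supported at $k$. So $\theta'(N')\geq0$ when $M$ is semistable, and the converse is dual.

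We refer to these equivalences as {\bf transport}. Transport preserves stability. It also preserves rigidity, because semistable modules are closed under extensions.

\subsection{The numbers game}
Let $A=(a_{ij})_{i\neq j}$ be a symmetric array of integers $a_{ij}\ge2$. {\bf Firing} the index $i$ changes a row $\theta$ into the row $s_i\theta$ with
\[
(s_i\theta)_i=-\theta_i,\qquad (s_i\theta)_j=\theta_j+a_{ij}\theta_i\quad(j\ne i).
\]
This is the action on weights of the Weyl group of the Cartan matrix with off-diagonal entries $-a_{ij}$. Dually, $s_i$ acts on a vector $m$ by replacing $m_i$ with $-m_i+\sum_{j\ne i}a_{ij}m_j$.

A row is {\bf trapped at $r$} if $\theta_r\ne0$ and $\theta_j/\theta_r\le-1$ for all $j\ne r$. Such a row has no zero entry. Since $a_{ij}\geq 2$, we have:
\begin{itemize}
\item[(T)] If $\theta$ is trapped at $r$ and $j\ne r$, then $s_j\theta$ is trapped at $j$.
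\end{itemize}

\begin{Lemma}\label{root}
Let $M$ be a rigid stable module of a seed without zero values. Suppose that its support is acyclic and that $a_{ij}:=|b_{ij}|\ge2$ for all $i\neq j$ in the support. Then there are vertices $j_1,\dots,j_l$ of the support, with $l\geq2$ and consecutive ones distinct, such that
\[
(s_{j_{l-1}}\cdots s_{j_1}\theta)_{j_l}=0\qquad\text{and}\qquad j_1\text{ passes }j_2 .
\]
\end{Lemma}

\begin{proof}
The module $M$ is an exceptional representation of its support, so $m$ is a real root \cite{K}. Thus $m=\pm s_{j_1}\cdots s_{j_{l-1}}e_{j_l}$ with consecutive letters distinct. By induction on $l$, using $a_{ij}\ge2$, the vector $s_{j_1}\cdots s_{j_{l-1}}e_{j_l}$ is nonnegative and has its largest coordinate at $j_1$. So the sign is $+$. The equation $\theta(m)=0$ is the first assertion, and it forces $l\ge2$.

Put $m^\circ=s_{j_1}m$. Then $m^\circ_{j_1}\le m^\circ_{j_2}=m_{j_2}$. If $j_1$ did not pass $j_2$, we would get
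\[
m_{j_1}=\sum_{j\neq j_1} a_{j_1j}m_j-m^\circ_{j_1}>\sum_{j\text{ passed by }j_1}a_{j_1j}m_j .
\]
By \eqref{dim}, the transport of $M$ at $j_1$ would then have a negative dimension.
\end{proof}

\section{Stable modules over forks}

The aim of this section is Proposition \ref{side}, which carries acyclicity of the support backwards along a mutation sequence.

Two vertices are {\bf twins} if their rows in $B$ are equal, and {\bf anti-twins} if their rows are opposite. In both cases they are not adjacent, so the mutations at them commute.

\begin{Definition}
A {\bf fork} is a quiver with a partition $V=R\sqcup O\sqcup E\sqcup I$ such that:

(i) $R$ is a single vertex or a pair of twins. The set $E$ is empty, or $R=\{r\}$ and $E$ consists of one anti-twin of $r$.

(ii) Any two vertices are joined by at least two arrows, except for at most one pair, which is a pair of twins or the pair $R\cup E$.

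(iii) $O$ and $I$ are acyclic. For $r\in R$, $x\in O$, $y\in I$ we have $r\to x$, $y\to r$ and $b_{xy}\ge\max(b_{rx},b_{yr})$.

A {\bf step} is the mutation at one vertex of $O\cup I$, or at a pair of twins in $O\cup I$.
\end{Definition}

The set $V\setminus R$ is acyclic. We order it linearly along the arrows, with twins next to each other, so that $O<E<I$. The sets $V\setminus I$ and $V\setminus O$ are also acyclic. An acyclic set that meets both $O$ and $I$ misses $R$. The following is a variant of Warkentin's lemma on forks \cite{W}.

\begin{Lemma}\label{fork}
Consider a step at a set $R'$, and let $k\in R'$.

(i) The result is a fork with parts $R'$, $O'=\mathrm{In}(k)$, $I'=\mathrm{Out}(k)$, and $E'$ consisting of the unmutated twin of $k$, if there is one. We have $b'_{xy}\ge\frac12b_{xk}b_{ky}$ for $x\in O'$, $y\in I'$, and no arrow multiplicity decreases. The new linear order arises by deleting $R'$ and inserting $R$, at the beginning if $k\in O$ and at the end if $k\in I$.

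(ii) If the support of a transported module misses $O'$ or $I'$, then the support before the step is acyclic.

(iii) A nonempty sequence of steps followed by any mutation $\mu_y$ has the same effect as a sequence of steps. The latter is obtained by appending $y$ as a new step, adding $y$ to the last step, or deleting $y$ from the last step.
\end{Lemma}

\begin{proof}
(i) By symmetry let $k\in O$. Then $\mathrm{In}(k)\subseteq R\cup O$ and $\mathrm{Out}(k)\subseteq V\setminus R$ are acyclic, and the step does not change them. For $x\in\mathrm{In}(k)$ and $y\in\mathrm{Out}(k)$ we have $b'_{xy}=b_{xy}+|R'|\,b_{xk}b_{ky}$. Here $b_{xy}\ge0$ unless $x\in R$ and $y\in I$, in which case $|b_{xy}|\le b_{ky}\le\frac12b_{xk}b_{ky}$. Hence $b'_{xy}\geq|b_{xy}|$ and $b'_{xy}\ge\frac12b_{xk}b_{ky}\ge\max(b_{xk},b_{ky})$. If $E\neq\emptyset$, the pair $R\cup E$ becomes adjacent. A pair of twins remains one, unless exactly one of them is mutated, when they become anti-twins.

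(ii) Before the step, the support lies in $\mathrm{In}(k)\cup R'\cup E'$ or in $\mathrm{Out}(k)\cup R'\cup E'$. Both are acyclic.

(iii) The three cases are $y\in O\cup I$, $y\in E$ and $y\in R$ for the last fork.
\end{proof}

If $p$ is a sink, a single mutation elsewhere cannot decrease its value. The next lemma extends this to sequences along which $p$ behaves like a vertex that started as a sink.

\begin{Lemma}\label{compare}
Let $B$ and $B^*$ be quivers on $X\sqcup\{p\}$ that agree on $X$, with $b^*_{xp}>0$ for all $x\in X$. Apply the same sequence of mutations in $X$ to both. Suppose that each vertex, at the moment of its mutation, is adjacent to $p$ in both quivers, with arrows in the same direction. Then, for every seed $(B,\theta)$, the final value of $p$ is at least $\theta_p$.
\end{Lemma}

\begin{proof}
Rescale so that $\theta$ is integral, and let $\Delta$ be the total change of the value of $p$. We exchange the roles of $\theta$ and $p$. Extend the quiver $X$ by a vertex $z$ with $b_{zx}=\theta_x$. On this quiver consider rows $\pi,\pi^*$ with $\pi_x=b_{px}$ and $\pi^*_x=b^*_{px}<0$ for $x\in X$. By the mutation rule, the sequence changes $\pi_z$ by $-\Delta$, whatever $\pi_z$ is.

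Take $\pi_z=\Delta$, and choose $\pi_z^*$ so that it also ends at zero. At the end of the sequence, $S_z$ is stable for both rows. The two rows have the same nonzero sign at every mutated vertex, so the same functors transport $S_z$ back. We obtain a single module that is stable for both $\pi$ and $\pi^*$. If $S_j$ is a simple quotient of it, then $\pi^*_j\ge0$ and $\pi_j\ge0$. The first inequality forces $j=z$, and the second gives $\Delta\ge0$.
\end{proof}

A stable module over a fork is {\bf accessible} if some sequence of steps, mutating no vertex of value zero, transports it to a module with acyclic support. The sequence may be empty.

\begin{Proposition}\label{side}
Let $(F,\theta)$ be a seed whose quiver is a fork.

(i) Suppose that this seed or its opposite satisfies
\begin{equation}\label{plus}
\theta_y>0\quad\text{and}\quad\theta_y\ge-\theta_r\qquad\text{for all }y\in I,\ r\in R .
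\end{equation}
Then the support of every accessible module misses $O$ or $I$.

(ii) If a step containing a dominant vertex transports a stable module $M$ to an accessible module, then $M$ has acyclic support.
\end{Proposition}

\begin{proof}
We first deduce (ii) from (i) for the new fork. By symmetry let the dominant vertex $k$ be positive. Its mutation makes all values on $I'=\mathrm{Out}(k)$ at least $\theta_k$. Suppose that a twin $k'$ is mutated too. If $k'$ is positive, it adds at least $\theta_{k'}$ to these values. If it is negative, it leaves them alone and becomes positive. So \eqref{plus} holds after the step, and Lemma \ref{fork}(ii) applies.

We prove (i) by induction on the length of the sequence of steps that makes the support acyclic. Thus (ii) may be used for each step of this sequence. Assume \eqref{plus}. It suffices to show that the support in $F$ is acyclic, since an acyclic support meeting $O$ and $I$ has a sink in $I$, against (S). Put $X=V\setminus I$, and let $\Sigma$ be the set of sequences of steps from $F$ that mutate only vertices of $X$. Below, $R$, $O$ and $I$ always refer to $F$.

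\smallskip
{\em Claim. Every $p\in I$ is positive after every sequence in $\Sigma$.}

Restrict $F$ to $X\cup\{p\}$, and define $B^*$ by reversing the arrows from $p$ to $R$. The first step is in $O$, where the arrows to $p$ agree. After it, the two quivers differ only in that $B^*$ has more arrows from $R$ to $p$. So both are forks, with the same parts and the same orientation. By Lemma \ref{fork}(i) this persists under further steps. Lemma \ref{compare} proves the claim.

\smallskip
Let $\sigma$ be the longest initial part of the given sequence that lies in $\Sigma$. We show that the support after $\sigma$ is acyclic. This is clear if $\sigma$ is the whole sequence. Otherwise the next step contains some $p\in I$. Let $\vartheta$ be the row after $\sigma$, and let $y$ be a negative vertex with $p\to y$. Then $y\in X$ by the claim. If $\sigma$ is empty, then $y\in R$, and $\vartheta_y\ge-\vartheta_p$ by \eqref{plus}. If $\sigma$ is not empty, then $p$ stays positive under $\mu_y$, by the claim and Lemma \ref{fork}(iii). So again $\vartheta_y\ge-\vartheta_p$. All multiplicities at $p$ that are nonzero are at least two, so $p$ is dominant, and (ii) applies.

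If the support after $\sigma$ misses $I$, then by \eqref{dim} the support in $F$ lies in the acyclic set $X$, and we are done. Otherwise fix $p\in I$ in the support, and repeat the following operation as long as $\sigma$ is nonempty.

Choose a sink $y$ of the support that can be reached from $p$ by a path in the support. Since $p$ is positive, the module is not simple. So $y$ is negative by (S), and $y\in X$. Transport the module along $\mu_y$, and replace $\sigma$ by the element of $\Sigma$ given by Lemma \ref{fork}(iii). On the old support this mutation only turns the sink $y$ into a source. The new support is therefore acyclic and contains $p$, and fewer of its vertices can be reached from $p$.

The process must stop, so $\sigma$ eventually becomes empty. The maps \eqref{dim} cancel under a repeated mutation and commute for twins. Hence we are back at the original dimension vector in $F$, and its support is acyclic.
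\end{proof}

\section{Regular rows of a doubled matrix}

In this section we realize the numbers game by mutations, and show that certain rows are regular (Theorem \ref{regular}). Fix a symmetric integer array $A$ with indices in $\mathbb Z/n$ such that
\begin{equation}\label{size}
H\le a_{ij}\le H^{1.01}\quad(i\ne j),\qquad\text{where } H\ge10^{10}.
\end{equation}
We write $(i,j)$ for the cyclic interval $\{i+1,\dots,j-1\}$. For $x\in\mathbb Z/2n$, let $\bar x$ be its residue modulo $n$.

The {\bf double} $D(A)$ is the quiver on $\mathbb Z/2n$ with $a_{\bar x\bar y}$ arrows $x\to y$ whenever $y-x\in\{1,\dots,n-1\}$. The vertices $x$ and $x+n$ are anti-twins. A row $\theta\in\mathbb Q^n$ gives the row $\hat\theta$ with $\hat\theta_x=\theta_{\bar x}$.

\begin{Lemma}\label{double}
Let $x\in\mathbb Z/2n$ and $i=\bar x$.

(i) After exchanging the labels $x$ and $x+n$, we have $\mu_{x+n}\mu_x(D(A),\hat\theta)=(D(A),\widehat{s_i\theta})$.

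(ii) $F=\mu_xD(A)$ is a fork with $R=\{x,x+n\}$, $O=\mathrm{In}(x)$ and $I=\mathrm{Out}(x)$. Each of $O$ and $I$ lists the residues $i+1,\dots,i-1$ in this order. The multiplicities between $O$ and $I$ lie in $[H^2/2,\,2H^{2.02}]$. All other nonzero multiplicities are the corresponding entries of $A$.

(iii) Suppose $\theta_i\ne0$, and let $\lambda\in\{\theta,s_i\theta\}$ have $\lambda_i>0$. In $\mu_x(D(A),\hat\theta)$, the values on $O$ are those of $\lambda$, the values on $I$ are those of $s_i\lambda$, and the values on $R$ are $\pm\lambda_i$.
\end{Lemma}

\begin{proof}
For $y\in\mathrm{In}(x)$ and $z\in\mathrm{Out}(x)$, the mutation $\mu_x$ adds $a_{\bar yi}a_{i\bar z}$ to $b_{yz}$, and $\mu_{x+n}$ subtracts it again. If $\theta_i\neq0$, one of $x,x+n$ passes $\mathrm{In}(x)$ and the other passes $\mathrm{Out}(x)$. All assertions follow from this and \eqref{size}.
\end{proof}

For a nonzero row put $\|\theta\|=\max_j|\theta_j|$. The index $j$ is {\bf big} in $\theta$ if $|\theta_j|/\|\theta\|\ge H^{-0.01}$, and {\bf small} if $H^{-1.01}\le|\theta_j|/\|\theta\|\le H^{-0.99}$.

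\begin{Definition}\label{adm}
A set $\mathcal S$ of nonzero rational rows is {\bf admissible} if the following hold for each $\theta\in\mathcal S$.

(A1) Every index is big or small. If $i$ is small, then $s_i\theta\in\mathcal S$ and $i$ is small in $s_i\theta$.

(A2) Let $i\ne j$ be small in $\theta$. Then $i$ is big in $s_j\theta$. So is every index of $(j,i)$ if $\theta_j>0$, and every index of $(i,j)$ if $\theta_j<0$.
\end{Definition}

\begin{Theorem}\label{regular}
If $\theta$ belongs to an admissible set, then no sequence of firings produces a zero entry from $\theta$, and the row $\hat\theta$ is regular for $D(A)$.
\end{Theorem}

\begin{proof}
Fire a sequence of indices, consecutive ones distinct. The rows stay in $\mathcal S$ until a big index is fired. By \eqref{size} this produces a trapped row, and by (T) each later row is trapped at the index fired last. This proves the first assertion. It also shows that each pair $\lambda,s_i\lambda$ in the orbit of $\theta$ is of one of two kinds:
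\begin{itemize}
\item one of the two rows is trapped at $i$;
\item both rows lie in $\mathcal S$, and $i$ is small in them.
\end{itemize}

By Lemmas \ref{double} and \ref{fork}(iii), every seed obtained from $(D(A),\hat\theta)$ is, up to relabeling, either the double of a row in this orbit or the result of a sequence of steps from a fork $F$ as in Lemma \ref{double}. Suppose that $\hat\theta$ is not regular. Choose such an $F$, with its data $x,i,\lambda,R,O,I$, and a shortest sequence of steps from it that produces a zero value. The simple module at that vertex is stable and rigid. Transport it back to a rigid accessible module $M$ over $F$. We derive a contradiction.

\smallskip
{\em Step 1. The support of $M$ meets both $O$ and $I$.}

Otherwise transport $M$ along $\mu_x$ to $D(A)$. There the support lies in $R\cup O$ or in $R\cup I$. These are acyclic, with one vertex of $R$ as source and the other as sink. These two vertices have the same nonzero value, so by (S) the support does not contain both. Its vertices thus have distinct residues. Lemma \ref{root} now gives a zero entry in the orbit of $\theta$, which is impossible.

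\smallskip
If $\lambda$ or $s_i\lambda$ is trapped at $i$, then \eqref{plus} holds for the seed on $F$ or for its opposite. Step 1 then contradicts Proposition \ref{side}(i). So both rows lie in $\mathcal S$ and $i$ is small.

Normalize $\lambda_i=1$. Consider $\lambda$, $s_i\lambda$ and the rows obtained from them by firing one more small index. By (A1), in all these rows the small entries have absolute value in $[H^{-0.1},H^{0.1}]$, and the big entries have absolute value in $[H^{0.9},H^{1.1}]$. For the rest of the proof, a small or big vertex means one with absolute value in the respective range. Let $t$ be the positive and $t'$ the negative vertex of $R$.

Let $F_s$ be the fork after $s$ steps. Let $l$ be maximal such that none of the first $l$ steps contains a dominant vertex. Passing to opposite seeds negates the rows and reverses the cyclic order, which preserves admissibility. So we may assume that the first step is at a vertex $k_1\in O$.

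\smallskip
{\em Step 2. For $1\le s\le l$, the $s$-th step is at a single small vertex $k_s$, which for $s\ge2$ was not passed by $k_{s-1}$. The linear order of $F_s$ splits into consecutive, possibly empty, intervals $Z_-,Z_1,\dots,Z_q,Z_+$ with the following properties.}
\begin{itemize}
\item[(a)] The values are $\le-H^{-0.1}$ on $Z_-$ and $\ge H^{-0.1}$ on $Z_+$. We have $t'\in Z_-$, and $k_{s-1}\in Z_-\cup Z_+$ if $s\geq2$.
\item[(b)] Vertices in different blocks $Z_1,\dots,Z_q$ are joined by at least $H^2/2$ arrows.
\item[(c)] Each of these blocks either consists of big vertices or is {\em intact}. Intact means that none of its vertices has been mutated or passed in these steps, that its arrows are those of $F$, and that it lies in $I$, in $O$, or in $\{t\}\cup O_{<k_1}$. An intact block contains $t$ only if $k_1$ was positive.
\end{itemize}

All nonzero multiplicities are at least $H$, by Lemma \ref{fork}(i). Note that a small vertex passing a small or big vertex along at least $H^2/2$ arrows gives it its own sign, and an absolute value of at least $H^{1.8}$.

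Big vertices of $F$ are dominant, so $k_1$ is small if $l\geq1$. By (A2), the vertices of $O$ that it passes become big. If $k_1$ is positive, we take
\[
Z_-=\{t'\},\quad Z_1=\{t\}\cup O_{<k_1},\quad Z_2=O_{>k_1},\quad Z_+=I .
\]
If $k_1$ is negative, we take
\[
Z_-=R,\quad Z_1=O_{<k_1},\quad Z_2=O_{>k_1},\quad Z_3=I,\quad Z_+=\emptyset .
\]
Property (b) follows from Lemmas \ref{fork}(i) and \ref{double}(ii).

Assume the statement for some $s<l$. A vertex of $Z_\pm$ passes only vertices of its own sign and possibly the small vertex $k_s$, so it is dominant. A big vertex of a block is also dominant, since the vertices of the other sign that it passes have absolute value at most $H^{1.1}$. The only possible pair of twins contains $t'\in Z_-$. So the next step is at a single small vertex $k=k_{s+1}$ of an intact block $Z$. In particular, $k_s$ did not pass $k$.

The vertices of $Z$ passed by $k$ become big. For $k\ne t$ this is (A2) for the indices $i$ and $\bar k$. For $k=t$ the passed vertices have residues in $(i,\bar k_1)$, and it is (A2) for $\lambda$, with $\bar k_1,i$ in the roles of $i,j$. The block $Z$ splits into its parts before and after $k$. These satisfy (b) by Lemma \ref{fork}(i), and the part that is not passed stays intact. The other blocks on the passed side acquire the sign that $k$ had, and we merge them into $Z_+$ or $Z_-$. The remaining blocks do not change.

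It remains to place $k_s$. Suppose that it was positive before its mutation, so that it is now negative. It did not pass $k$, so it is inserted at the beginning of the order. It can be passed by $k$ only if $k$ is negative. Hence it joins $Z_-$. In the other case it joins $Z_+$. This completes the induction.

\smallskip
{\em Step 3. The support of $M$ is acyclic.}

In $F_l$ the support is acyclic. Indeed, either the sequence ends there and the module is simple, or Proposition \ref{side}(ii) applies. Suppose that the support is acyclic in $F_s$, where $1\le s\le l$. We show the same in $F_{s-1}$.

By Lemma \ref{fork}(ii), we may assume that it meets both the $O$-part and the $I$-part of $F_s$. Then it misses $k_s$, and by (S) it misses $Z_-\cup Z_+$. For $s\ge2$ it follows that the support in $F_{s-1}$ misses $k_{s-1}$. For $s=1$ it follows that the support in $F$ misses $I$ or $R$. In all cases it is acyclic.

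\smallskip
{\em Step 4. The contradiction.}

By Steps 1 and 3 the support of $M$ lies in $O\cup I$. Let $j_1,j_2,\dots$ be given by Lemma \ref{root}. Firings now use the multiplicities of $F$. If $j_1$ is big, firing it gives a trapped row, and by (T) no zero appears.

So $j_1$ is small. After firing it, the absolute values are at most $H^{1.1}$ on the part, $O$ or $I$, that contains $j_1$. They lie in $[H^{1.8},H^{2.2}]$ on the other part. Let $v$ be the absolute value now at $j_2$.

If $j_2$ is in the other part, then $v\geq H^{1.8}$ and $Hv-H^{2.2}\ge v$. If $j_2$ is in the same part as $j_1$, then $v\geq H^{0.9}$ by (A2), because $j_1$ passes $j_2$. Hence $Hv-H^{1.1}\ge v$ and $H^2v/2-H^{2.2}\ge v$. In both cases $v\ne0$, and firing $j_2$ gives a row trapped at $j_2$. Again no zero appears, contrary to Lemma \ref{root}.
\end{proof}

\section{The undecidability of uniform column sign-coherence}

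We now encode the configurations of a non-halting computation as an admissible set, and deduce the main theorem.

\subsection{Counter graphs}
A {\bf counter graph} is a finite directed graph without loops, in which each edge $\gamma$ is declared guarded or unguarded and carries a bijection $g_\gamma$ of $\mathbb Z^2$. Each $g_\gamma$ is a translation, possibly composed with the exchange of the coordinates. A {\bf configuration} is a pair $(q,x)$ of a vertex $q$ and a point $x=(x_1,x_2)\in\mathbb Z^2$. An edge $\gamma:q\to q'$ joins $(q,x)$ and $(q',g_\gamma x)$, in both directions, provided that $\gamma$ is unguarded or $x_2=0$.

\begin{Lemma}\label{counter}
There is a counter graph with vertices $q_0,q_\infty$ such that the set $K$ of positive integers $a$ for which $(q_0,(a,0))$ is connected to a configuration at $q_\infty$ is recursively enumerable but not recursive.
\end{Lemma}

\begin{proof}
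By \cite[Sections 14.1--14.2]{Mi}, there is a deterministic program on one integer register whose set of halting inputs is not recursive. It has an initial state $q_0$ and a halting state $q_\infty$. Each instruction either multiplies by $2$ or $3$, or branches on divisibility by $2$ or $3$ and divides when possible. We let it act on all integers. It is then given by finitely many rules
\[
(q,\alpha\nu+\beta)\longmapsto(q',\alpha'\nu+\beta')\qquad(\nu\in\mathbb Z),
\]
with $\alpha,\alpha'>0$ and disjoint left sides. For each rule add two new vertices $p,p'$ and four edges:
\[
\begin{array}{lll}
q\to p,&\text{guarded},& x\mapsto(x_1-\beta,\,x_2),\\
q'\to p,&\text{guarded},& x\mapsto(x_2,\,x_1-\beta'),\\
p\to p',&\text{unguarded},& x\mapsto(x_1-\alpha,\,x_2+\alpha'),\\
p'\to p,&\text{unguarded},& x\mapsto x.
\end{array}
\]
The last two edges move $x$ within a coset of $\mathbb Z(-\alpha,\alpha')$, which meets each axis at most once. So the four edges connect $(q,(a,0))$ with $(q',(a',0))$ exactly when the rule sends $(q,a)$ to $(q',a')$, and they make no other connection between old configurations. Since the program is deterministic, eventual halting is preserved by a rule in both directions. Hence $K$ is the set of halting inputs.
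\end{proof}

\subsection{Simulation by the numbers game}

\begin{Proposition}\label{machine}
For a counter graph with a distinguished vertex $q_\infty$, there are an array $A$ satisfying \eqref{size}, an index $h_1$ with unit row $\varepsilon$, and rows $L^q(x)$ of integer polynomials in $x_1,x_2$, of degree at most two in each variable, with the following properties.

(i) If $(q,x)$ is connected to a configuration at $q_\infty$, then some sequence of firings avoiding $h_1$ takes $L^q(x)$ to a row vanishing at $h_1$.

(ii) Otherwise $L^q(x)+\tau\varepsilon$ belongs to an admissible set for each rational $\tau\in[-1,1]$.
\end{Proposition}

\begin{proof}
The integer $H$ is chosen last. We write $f\asymp g$ if $f/g$ lies between two positive constants independent of $x\in\mathbb Z^2$ and of $H$.

\smallskip
{\em Polynomials.} Let $\mathcal V$ be the group of integer polynomials of degree at most two in each of $x_1,x_2$. It is preserved by all $g_\gamma^{\pm1}$. The products $f(x_1)g(x_2)$ with $f,g\in\{1+\xi^2,\ 2+\xi^2,\ 1+\xi+\xi^2\}$ form a $\mathbb Z$-basis $y_1,\dots,y_9$ of $\mathcal V$. Put $y_0=y_{10}=(1+x_1^2)(1+x_2^2)$. Then $y_j\asymp y_0$ and $y_0\circ g_\gamma^{\pm1}\asymp y_0$.

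Put $z_\gamma=(1+x_1^2)x_2^2$ if $\gamma$ is guarded, and $z_\gamma=0$ otherwise. Thus $z_\gamma(x)=0$ when $\gamma$ can be used at $x$, and $z_\gamma(x)\ge y_0(x)/2$ when it cannot.

\smallskip
{\em Triples.} The indices come in triples. There is a triple $(\gamma,l)$ for each edge $\gamma$ and each $0\le l\le10$, and one further triple $h$. The indices $f_1,f_2,f_3$ of a triple $f$ are placed consecutively in $\mathbb Z/n$, {\em in the order $f_2,f_1,f_3$}. Values on $f$ are nevertheless always listed in the order $f_1,f_2,f_3$. Inside a triple put
\[
a_{f_1f_2}=2H+3,\qquad a_{f_1f_3}=a_{f_2f_3}=H .
\]
Firing $f_1,f_2,f_3$ in turn acts as follows:
\begin{equation}\label{triple}
\begin{aligned}
U:=(1,-2H-2,-2H-1)&\ \longmapsto\ (-1,1,-H-1)\\
&\ \longmapsto\ (2H+2,-1,-1)\\
&\ \longmapsto\ (H+2,-H-1,1)=:U'.
\end{aligned}
\end{equation}
The three fired values form the row $\eta=(1,1,-1)$. The lattice $\Lambda=\eta^\perp\subset\mathbb Z^3$ contains $U$, $U'$ and the positive row $\rho=(1,1,2)$.

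Let $C_1,C_2,C_3$ be positive integers, fixed below. Given $r_{ef}\in\Lambda$ for all ordered pairs of distinct triples, define the block of $A$ with rows in $e$ and columns in $f$ by
\[
A_{ef}=C_3H\rho^T\rho+\zeta^Tr_{ef}+r_{fe}^T\zeta,\qquad\zeta=(1,0,0).
\]
Then $A$ is symmetric and $\eta A_{ef}=r_{ef}$. So if $e$ carries the values $yU$, firing $e_1,e_2,e_3$ changes them to $yU'$ and adds $y\,r_{ef}$ to each other triple $f$.

\smallskip
{\em Rows.} We define rows $L^q$, and rows $L^{\gamma,j}$ for $0\le j\le11$, by their components in $\mathcal V\otimes\Lambda$. For $\gamma:q\to q'$ and $f=(\gamma,l)$ put
\[
L^{\gamma,j}_f=\begin{cases}y_lU+C_1H(y_j+\dots+y_{l-1})\rho,&j\le l,\\ y_lU'+C_1H(y_{l+1}+\dots+y_{j-1})\rho,&j>l,\end{cases}
\]
where empty sums are zero, and
\[
L^q_f=L^{\gamma,0}_f+C_1Hz_\gamma\rho,\qquad L^{q'}_f=\bigl(L^{\gamma,11}_f+C_1Hz_\gamma\rho\bigr)\circ g_\gamma^{-1}.
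\]
Accordingly let $r_{(\gamma,j),f}$ be $-C_1H\rho$ for $j<l$ and $C_1H\rho$ for $j>l$. Put $L^{q_\infty}_h=0$. Let all components $L^q_f$ not yet defined be $C_1Hy_0\rho$.

Now let $f$ be a triple that does not belong to $\gamma:q\to q'$. Define $r_{(\gamma,j),f}\in\Lambda$ by
\[
L^{q'}_f\circ g_\gamma-L^q_f=\sum_{j=1}^9y_j\,r_{(\gamma,j),f},\qquad r_{(\gamma,0),f}=C_2H\rho,\qquad r_{(\gamma,10),f}=-C_2H\rho ,
\]
and put $L^{\gamma,j}_f=L^q_f+\sum_{l<j}y_l\,r_{(\gamma,l),f}$. Finally let $r_{hf}=0$.

By construction, firing the triple $(\gamma,j)$ takes $L^{\gamma,j}(x)$ to $L^{\gamma,j+1}(x)$. If $z_\gamma(x)=0$, then $L^{\gamma,0}(x)=L^q(x)$ and $L^{\gamma,11}(x)=L^{q'}(g_\gamma x)$. So each use of an edge is simulated by $33$ firings. Since firings are involutions, (i) follows.

\smallskip
{\em Sizes.} We choose the constants in turn, independently of $H$ and $x$.
\begin{itemize}
\item Choose $C_1$ so large that, in the components of the triples of $\gamma$ displayed above, the multiple of $\rho$ outweighs $y_lU$ or $y_lU'$ whenever it is nonzero. All three values are then $\asymp Hy_0$.
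\item The $r_{(\gamma,j),f}$ with $1\le j\le9$ are now bounded by a constant times $H$. Choose $C_2$ so large that all values of $L_f^{\gamma,j}$ are $\asymp Hy_0$ for $1\le j\le10$ and $f$ not belonging to $\gamma$.
\item Choose $C_3$ so large that all entries of $A$ are at least $H$, and that after the first or second firing in a triple $(\gamma,j)$, starting from $L^{\gamma,j}(x)$, all values outside that triple are $\asymp Hy_0$. This is possible because both fired values equal $y_j>0$.
\end{itemize}

Consider a connected component of configurations that does not reach $q_\infty$, and fix $\tau\in[-1,1]$. Take the rows $L^q(x)$ of its configurations and all rows met in simulating its edges, and add $\tau\varepsilon$ to each. Call the resulting set $\mathcal S$. The summand $\tau\varepsilon$ is unaffected by these firings, and $y_0\ge1$.

For large $H$, every value in such a row has absolute value $\asymp Hy_0$, with the following exceptions, whose absolute values are $\asymp y_0$.
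\begin{itemize}
\item[(1)] In $L^q(x)$: the index $(\gamma,0)_1$ for each usable outgoing edge, and $(\gamma,10)_3$ for each usable incoming edge. In $L^{\gamma,j}(x)$ with $1\le j\le10$: the indices $(\gamma,j-1)_3$ and $(\gamma,j)_1$. These indices are positive and lie in distinct triples.
\item[(2)] After the first firing in a triple $e$: the negative index $e_1$ and the positive index $e_2$.
\item[(3)] After the second firing in $e$: the negative indices $e_2$ and $e_3$.
\end{itemize}
Also $a_{ij}\asymp H$. We can therefore fix $H$, independently of the component and of $\tau$, so that \eqref{size} holds, the listed indices are small, and all others are big. Firing a listed index moves one position forwards or backwards in the simulation. This proves (A1).

\smallskip
{\em Condition (A2).} Let $i\ne j$ be small, and recall the cyclic placement $e_2,e_1,e_3$.

In case (1), $j$ is $e_1$ or $e_3$ for some triple $e$, it is positive, and $i$ lies in another triple. After firing $j$, the only other small index is $e_2$. It is not $i$ and does not lie in $(j,i)$.

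In case (2), the interval in question is $(e_2,e_1)=\emptyset$ for both choices of $j$, and $i$ becomes big by \eqref{triple}.

In case (3) with $j=e_3$, the interval is $(e_2,e_3)=\{e_1\}$, and both $e_1$ and $e_2$ are big afterwards. With $j=e_2$, the interval $(e_3,e_2)$ consists of the other triples. We return to case (2), where these and $e_3$ are big.

So $\mathcal S$ is admissible, which proves (ii).
\end{proof}

\subsection{The main theorem}

\begin{Theorem}\label{main}
There are a skew-symmetric integer matrix $B_1$ and a matrix $B_2(a)$ with two rows, whose entries are integer polynomials in $a$ of degree at most two, such that
\[
\{a\ge1:\ B_2(a)\text{ is uniformly column sign-coherent with respect to }B_1\}
\]
is not recursively enumerable. In particular, no algorithm decides uniform column sign-coherence with respect to $B_1$, and no algorithm lists all matrices with this property.
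\end{Theorem}

\begin{proof}
Apply Proposition \ref{machine} to the graph of Lemma \ref{counter}. Let $B_1=D(A)$, and let the rows of $B_2(a)$ be the doubles of $L^{q_0}(a,0)+\varepsilon$ and $L^{q_0}(a,0)-\varepsilon$.

If $a\in K$, realize the firings of Proposition \ref{machine}(i) by mutations, using Lemma \ref{double}(i). They produce the entries $1$ and $-1$ in a column with residue $h_1$. So $B_2(a)$ is not uniformly column sign-coherent.

If $a\notin K$, every rational row between the two rows of $B_2(a)$ is regular, by Proposition \ref{machine}(ii) and Theorem \ref{regular}. So $B_2(a)$ is uniformly column sign-coherent by Lemma \ref{segment}.

The displayed set is thus the complement of $K$. Since $K$ is recursively enumerable but not recursive, its complement is not recursively enumerable.
\end{proof}

\begin{Corollary}\label{cor}
Let $B_1=D(A)$ be as above.

(i) It is undecidable whether two integer vectors lie in a common cone of the mutation fan of $B_1$.

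(ii) For ice quivers with mutable part $B_1$ and two frozen vertices, it is undecidable whether some sequence of mutations changes the arrows between the frozen vertices.

(iii) For two-row matrices $B_2$ that are not uniformly column sign-coherent, the length of a shortest mutation sequence destroying sign-coherence is bounded by no total computable function of $B_2$.

(iv) In the symmetric Kac--Moody root system defined by $A$, it is undecidable whether an integral weight vanishes on some real root.
\end{Corollary}

\begin{proof}
Parts (i) and (ii) restate the theorem, by \cite[Section 5]{R} and \cite[Proposition 3.6]{CL}. A bound as in (iii) would give a decision procedure. For (iv), the values of a weight on the real roots are the entries of the rows in its orbit. By Proposition \ref{machine} and the first assertion of Theorem \ref{regular}, the weight $L^{q_0}(a,0)$ vanishes on a real root exactly when $a\in K$.
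\end{proof}

Our construction does not address the other problem of \cite{CL}, on the existence of maximal green and green-to-red sequences. It suggests a question linking the two.

\begin{Problem}
Is uniform column sign-coherence with respect to $B_1$ decidable whenever $B_1$ has a green-to-red sequence?
\end{Problem}

\end{document}
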